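\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pol}{\mathbb{P}}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\capa}{cap}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title{Convergence of BiCG and related Lanczos-type solvers\\ with random shadow vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a priori error bounds, in exact arithmetic, for BiCG, CGS, QMR and the projection underlying IDR($s$), when the shadow vectors are Gaussian. There are two main results. First, for every nonsingular matrix, the error of CGS at step $k$ is within a factor polynomial in $k$ of the smallest error of any product method built on the same BiCG polynomial. Second, for diagonalizable matrices, BiCG satisfies the classical spectral bound of GMRES, up to a factor that is polynomial in $k$ and in the condition number of the eigenvectors, and independent of the dimension. Both hold at each step with high probability. For several shadow vectors, the proofs use the block characteristic polynomial of the projected matrix, and the replacement of its norm by its determinant, which Casulli and Robol employed to select poles for Sylvester equations. For arbitrary matrices we also show that the expected number of Ritz values away from a pseudospectrum grows at most logarithmically with $k$.
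\end{abstract}

\section{Introduction}

This paper deals with Krylov methods for a linear system
\begin{equation}\label{eq:system}
  Ax=b,\qquad A\in\C^{n\times n},\quad b\in\C^n\setminus\{0\},
\end{equation}
where $A$ is nonsingular and not necessarily Hermitian. If $A$ is diagonalizable with eigenvector matrix $V$, the residual of GMRES \cite{SS86} after $k$ steps from the zero vector is at most $\cond(V)\,\varepsilon_k(\Lambda(A))\norm{b}$. Here
\begin{equation}\label{eq:eps}
  \varepsilon_k(E)=\min\Big\{\max_{z\in E}|\psi(z)| \,:\, \deg\psi\le k,\ \psi(0)=1\Big\}.
\end{equation}
GMRES stores $k$ vectors to achieve this. By the theorem of Faber and Manteuffel \cite{FM84}, short recurrences can generate orthogonal Krylov bases only for very special matrices.

Lanczos-type solvers give up orthogonality in exchange for short recurrences. They test the residual against a second Krylov space, generated by $A^H$ from one or more \emph{shadow vectors}. The family includes BiCG \cite{La52,Fl76}, CGS \cite{So89}, QMR \cite{FN91}, BiCGSTAB \cite{vdV92} and IDR($s$) \cite{SvG08}; see \cite{Gu97} for a survey. These methods often converge about as fast as GMRES. Proving that they do, under assumptions on $A$ alone, is a long-standing open problem.

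The bounds in the literature contain a quantity produced by the iteration itself, such as the eigenvector condition number of the Lanczos matrix \cite{FN91} or the inf-sup constants of the two spaces \cite{BC93}. For an arbitrary shadow vector this cannot be avoided: Greenbaum \cite{Gr98} showed that a suitable choice makes the Lanczos process follow any prescribed three-term recurrence for about $n/2$ steps.

Random shadow vectors are a natural remedy, and they are the standard choice in IDR($s$). Joubert \cite{Jo92} proved that they exclude exact breakdown almost surely. Sonneveld \cite{So12} explained the observed behavior of IDR($s$) with a statistical model, which treats the test vectors as if they were independent. Rigorous estimates for random block Krylov matrices are also available \cite{CEMMR25,Sh25}, but they concern Hermitian matrices and deteriorate exponentially with the number of steps. We know of no earlier a priori bound for BiCG, CGS or QMR that covers even all normal matrices.

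We prove such bounds. For instance, with a complex Gaussian shadow vector the $k$th BiCG iterate satisfies
\begin{equation}\label{eq:intro}
  \E\,\norm{x-x_k}\le\sqrt\pi\,(2k+1)^{3/2}\,\cond(V)^2\,\varepsilon_k(\Lambda(A))\,\norm{x}.
\end{equation}
For normal matrices this is optimal up to the factor $\sqrt\pi(2k+1)^{3/2}$. We obtain corresponding results for real shadow vectors, for CGS and QMR, and for several shadow vectors.

For several shadow vectors we draw on the work of Casulli and Robol \cite{CR23} on Sylvester equations. Extending \cite{Be11} with the tools of \cite{Lu18}, they express the residual of a block projection method through the block characteristic polynomial of the projected matrix. To select poles, they then replace the norm of this matrix function by a determinant, which depends only on the Ritz values. In their setting the replacement is a heuristic, while in ours it is an inequality in the needed direction. We show that the product of the right and left characteristic polynomials is the gradient, with respect to the shadow vectors, of a quotient of two determinants. The logarithmic gradient of such a quotient is rarely large at a Gaussian point. Finally, the determinant of the left block characteristic polynomial is the right one, which closes the estimate.

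Some limits should be stated at once. Rounding errors are not considered. The spectral bound needs a normality condition, which is weaker than having well-conditioned eigenvectors but does not cover all matrices. Without it we prove the near-optimality of CGS among product methods and the weaker estimates of Section~\ref{sec:general}.

Section~\ref{sec:notation} fixes the notation, and Section~\ref{sec:poly} contains the probabilistic tool. Section~\ref{sec:methods} describes the methods and their characteristic polynomials. The main theorem is stated and proved in Section~\ref{sec:error}. Section~\ref{sec:general} treats arbitrary matrices, and Section~\ref{sec:examples} works out two examples.

\section{Notation}\label{sec:notation}

We write $\Lambda(A)$ for the spectrum, $\norm{\cdot}$ for the Euclidean and spectral norms, $\norm{\cdot}_F$ for the Frobenius norm, and $\cond(A)=\norm{A}\norm{A^{-1}}$. The complex polynomials of degree at most $k$ form the space $\pol_k$, and $\Pi_k=\{\psi\in\pol_k:\psi(0)=1\}$. The dimension of the span of $b,Ab,A^2b,\dots$ is denoted by $\nu$. The initial guess is always zero.

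For a matrix polynomial $P(z)=\sum_i z^i\Gamma_i$ and a block vector $S$ we use, as in \cite{CR23,Lu18}, the notation
\[
  P(A)\circ S=\sum_iA^iS\,\Gamma_i,\qquad P^H(z)=\sum_iz^i\Gamma_i^H .
\]

The field $\F$ is $\R$ or $\C$. When $\F=\R$ we assume that $A$ and $b$ are real. A matrix is \emph{standard Gaussian} over $\F$ if its entries are independent centered Gaussian variables with $\E|g|^2=1$, circularly symmetric if $\F=\C$. The gradient $\nabla F$ of a rational function is the vector of its partial derivatives, taken without conjugation.

\section{Logarithmic derivatives of homogeneous polynomials}\label{sec:poly}

A homogeneous polynomial of degree $d$ can be exponentially small in $d$, compared with its mean square, at a typical Gaussian point. Its logarithmic gradient behaves much better. To see this we restrict the polynomial to a random plane, where it splits into linear factors. Rotating a pair of Gaussian vectors in this way is a device of Maurey and Pisier \cite{Pi86}.

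\begin{lemma}\label{lem:log}
Let $F=P/Q$, where $P$ and $Q$ are nonzero homogeneous polynomials in $N$ variables with coefficients in $\F$, and let $d=\deg P+\deg Q$. Let $g\in\F^N$ be standard Gaussian and set $L=\norm{\nabla F(g)}/|F(g)|$.
\begin{enumerate}
\item If $\F=\C$, then $\E L\le\sqrt\pi\,d$ and $\E(\norm{g}L)\le d\sqrt{\pi N}$.
\item If $\F=\R$, then $\Pr(\norm{g}L>\tau)\le 12\,d^2\sqrt N/\tau$ for all $\tau>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ be an independent copy of $g$, and put $X=h^T\nabla F(g)/F(g)$. Given $g$, the variable $X$ is Gaussian over $\F$ with standard deviation $L$. Moreover, $\norm{g}L$ depends only on the direction of $g$, so it is independent of $\norm{g}$.

Almost surely the binary forms $P(\alpha g+\beta h)$ and $Q(\alpha g+\beta h)$ are nonzero. Together they split over $\C$ into $d$ linear forms $\ell_i(\alpha,\beta)$, whose coefficient vectors we normalize to length one. Let $[u_1,u_2]$ be an independent Haar distributed element of $U(2)$ if $\F=\C$, and of $SO(2)$ if $\F=\R$. The matrix $[g,h][u_1,u_2]$ has the same law as $[g,h]$. Hence $X$ has the same law as
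\begin{equation}\label{eq:sum}
  \sum_{i=1}^d\pm\frac{\ell_i(u_2)}{\ell_i(u_1)} ,
\end{equation}
with the plus sign for factors of $P$ and the minus sign for factors of $Q$.

Let $\F=\C$. Given $g$ and $h$, the pair $(\ell_i(u_1),\ell_i(u_2))$ is uniform on the unit sphere of $\C^2$. Each quotient in \eqref{eq:sum} is therefore distributed as $\xi_2/\xi_1$, with $\xi_1,\xi_2$ independent standard Gaussian. Since $\E|\xi_2|=\sqrt\pi/2$ and $\E|\xi_1|^{-1}=\sqrt\pi$, we get
\[
  \frac{\sqrt\pi}{2}\,\E L=\E|X|\le\frac{\pi d}{2}.
\]
The second bound follows from $\E L=\E(\norm{g}L)\,\E\norm{g}^{-1}$ and $\E\norm{g}^{-1}\ge N^{-1/2}$.

Let $\F=\R$, and write $u_1=(\cos t,\sin t)^T$. We have $|\ell_i(u_2)|\le1$. The function $|\ell_i(u_1)|^2$ is a positive semidefinite quadratic form in $u_1$ with trace one, so it is at least $\frac12\cos^2(t-t_i)$ for some $t_i$. Thus each quotient exceeds $\tau$ in modulus with probability at most $\sqrt2/\tau$, and a union bound gives $\Pr(|X|>\tau)\le\sqrt2\,d^2/\tau$. Now $\norm{g}^2\le2N$ with probability at least $1/2$. Given $g$, we also have $|X|\ge\frac23L$ with probability at least $1/2$. Consequently
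\[
  \frac14\Pr(\norm{g}L>\tau)\le\Pr\Big(|X|>\frac{2\tau}{3\sqrt{2N}}\Big)\le\frac{3d^2\sqrt N}{\tau}.\qedhere
\]
\end{proof}

\section{Two-sided Krylov methods}\label{sec:methods}

Let $S\in\F^{n\times s}$ be a standard Gaussian block of shadow vectors. Let $j\ge1$, and assume that $k=sj\le\nu$. We define
\[
  U_k=[\,b,\ Ab,\ \dots,\ A^{k-1}b\,],\qquad
  W_k=[\,S,\ A^HS,\ \dots,\ (A^H)^{j-1}S\,],
\]
and the $k\times k$ matrices $M_0=W_k^HU_k$ and $M_1=W_k^HAU_k$. The $k$th iterate is the vector in the range of $U_k$ whose residual is orthogonal to $W_k$, that is,
\begin{equation}\label{eq:iterate}
  x_k=U_kM_1^{-1}W_k^Hb .
\end{equation}
The next lemma shows that it is well defined. For $s=1$ it is due to Joubert \cite{Jo92}.

\begin{lemma}\label{lem:regular}
The matrices $M_0$ and $M_1$ are almost surely nonsingular.
\end{lemma}

\begin{proof}
Their determinants are polynomials in the entries of $S^H$, so it suffices to show that they do not vanish identically. Take $y=b$ for $M_0$ and $y=Ab$ for $M_1$. The vectors $y,\dots,A^{k-1}y$ are independent. We may therefore choose the $m$th row $Y_m$ of $S^H$ so that $Y_mA^ry=0$ for $r<mj-1$ and $Y_mA^{mj-1}y=1$. For $0\le i<j$, the row $(Y_mA^{i+l}y)_{l=0}^{k-1}$ then has its first nonzero entry at $l=mj-1-i$. These positions run through $0,\dots,k-1$, so the matrix is triangular up to a permutation of its rows.
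\end{proof}

\subsection{Characteristic polynomials}

The \emph{Ritz values} are the zeros of $\pi_k(z)=\det(zI-M_0^{-1}M_1)$. We set $\varphi=\pi_k/\pi_k(0)\in\Pi_k$. The projected matrix also has a block characteristic polynomial on the side of the shadow vectors, which we normalize at the origin in the same way.

\begin{lemma}\label{lem:char}
Almost surely $x-x_k=\varphi(A)x$, and
\begin{equation}\label{eq:right}
  S^HA^i\varphi(A)x=0,\qquad 1\le i\le j .
\end{equation}
Moreover, there is an $s\times s$ matrix polynomial $\Psi(z)=\sum_{i=0}^jz^i\Psi_i$, with $\Psi_0=I$ and coefficients rational in $S^H$, such that
\begin{equation}\label{eq:left}
  \sum_{i=0}^j\Psi_iS^HA^ig(A)x=0\quad\text{for all $g\in\pol_k$ with $g(0)=0$},
\end{equation}
and
\begin{equation}\label{eq:det}
  \det\Psi(z)=\varphi(z).
\end{equation}
\end{lemma}

\begin{proof}
The first $k-1$ columns of $M_1$ are the last $k-1$ columns of $M_0$. Hence $M_0^{-1}M_1$ is the companion matrix of $\pi_k$, and its last column states that $W_k^H\pi_k(A)b=0$. It follows that $\varphi(A)b$ is the residual of \eqref{eq:iterate}, which gives the first two claims.

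Likewise, the first $j-1$ block rows of $M_1$ are the last $j-1$ block rows of $M_0$. Hence $M_1M_0^{-1}$ is the block companion matrix of a monic matrix polynomial $\chi$ of degree $j$, and its last block row states that
\[
  \big(\chi^H(A^H)\circ S\big)^HU_k=0 .
\]
The determinant of a monic matrix polynomial is the characteristic polynomial of its block companion matrix \cite[Chapter~1]{GLR82}, so $\det\chi=\pi_k$. Put $\Psi=\chi(0)^{-1}\chi$. Then \eqref{eq:det} holds. So does \eqref{eq:left}, because the range of $U_k$ consists of the vectors $g(A)x$ with $g\in\pol_k$ and $g(0)=0$.
\end{proof}

\subsection{The solvers}

For $s=1$ we have $j=k$ and $\Psi=\varphi$, and $x_k$ is the BiCG iterate. The recurrences of BiCG, CGS and QMR run without breakdown as long as the matrices $M_0$ and $M_1$ of all orders involved are nonsingular \cite{Gu97}. By Lemma~\ref{lem:regular}, this is almost surely the case until the solution is found. CGS uses $2k$ products with $A$ to compute the vector $x_k^{\rm CGS}$ with
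\[
  x-x_k^{\rm CGS}=\varphi(A)^2x .
\]

A \emph{product method} computes an iterate whose error is $\omega(A)\varphi(A)x$ for some $\omega\in\Pi_j$, which may be chosen adaptively. BiCGSTAB is a product method with $s=1$. For general $s$, the vector \eqref{eq:iterate} is the ML($s$)BiCG iterate \cite{YC99}. In the absence of breakdown, IDR($s$) after $j$ cycles is a product method built on it \cite{SvG08,SSvG10}. In BiCGSTAB and IDR($s$) one has $\omega(z)=\prod_{l=1}^j(1-\omega_lz)$, and in the basic versions $\omega_l$ minimizes $\norm{v_l-\omega_lAv_l}$ for a current vector $v_l$.

\section{Error and convergence}\label{sec:error}

The spectral bound requires the following condition.

\begin{definition}\label{def:normal}
Let $E\subset\C$ be compact. The pair $(A,x)$ is \emph{$\kappa$-normal on $E$ up to degree $m$} if there is a positive measure $\mu$ on $E$ such that
\[
  \norm{p(A)x}^2\le\int|p|^2\,d\mu\le\kappa^2\norm{p(A)x}^2\qquad\text{for all }p\in\pol_m .
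\]
\end{definition}

If $A=V\operatorname{diag}(\lambda_1,\dots,\lambda_n)V^{-1}$, the condition holds for every $x$ and $m$, with $E=\Lambda(A)$ and $\kappa=\cond(V)$. Indeed, one can take $\mu=\norm{V}^2\sum_i|(V^{-1}x)_i|^2\delta_{\lambda_i}$. Section~\ref{sec:examples} shows that it can also hold with $\kappa=\sqrt2$ when $\cond(V)$ is exponentially large. Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $A$ be nonsingular, let $S\in\F^{n\times s}$ be standard Gaussian, and let $k=sj\le\nu$. Set
\[
  C_k=\sqrt\pi\,s\,(2k+1)^{3/2}\ \text{ if }\F=\C,\qquad C_k=12\,s\,(2k+1)^{5/2}\ \text{ if }\F=\R .
\]
There is a random variable $K\ge0$ with $\Pr(K>C_k/\delta)\le\delta$ for all $\delta>0$, and with $\E K\le C_k$ if $\F=\C$, such that the following statements hold almost surely.
\begin{enumerate}
\item[(i)] The entries $\Psi_{lm}(z)$ of $\Psi(z)$ satisfy
\begin{equation}\label{eq:main}
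  \Big(\frac1s\sum_{l,m=1}^s\norm{\Psi_{lm}(A)\varphi(A)x}^2\Big)^{1/2}\le K\min_{\psi\in\Pi_j}\norm{\psi(A)\varphi(A)x}.
\end{equation}
For $s=1$ the left-hand side is $\norm{x-x_k^{\rm CGS}}$.
\item[(ii)] If $(A,x)$ is $\kappa$-normal on $E$ up to degree $k+j$, then
\begin{equation}\label{eq:bicg}
  \norm{x-x_k}\le\kappa\,\big(K\kappa\,\varepsilon_j(E)\big)^s\,\norm{x}.
\end{equation}
If in addition $s=1$, then
\begin{equation}\label{eq:cgs}
  \norm{x-x_k^{\rm CGS}}\le\kappa\,\big(K\kappa\,\varepsilon_k(E)\big)^2\,\norm{x}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Part (i) holds for every nonsingular matrix, and the minimizing polynomial may depend on $S$. Thus no product method with the same shadow vector improves on the error of CGS by more than the factor $K$. This includes BiCGSTAB, and even $k$ steps of full GMRES started from the BiCG iterate.
\end{remark}

\begin{remark}
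The constant $C_k$ does not depend on $A$, $b$ or $n$. To cover all steps at once with probability $1-\delta$, apply the theorem with $\delta/(2j^2)$ in place of $\delta$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}

Write $Y=S^H$, which is again standard Gaussian. We study the vector
\[
  \eta=Y(x-x_k)=Y\varphi(A)x\in\F^s
\]
as a function of $Y$. For $s=1$ it is the error of the BiCG approximation of the bilinear form $S^HA^{-1}b$; see \cite{ST11}. The first lemma gives two representations of $\eta$.

\begin{lemma}\label{lem:eta}
Each component $\eta_l$ is either identically zero or a quotient of nonzero homogeneous polynomials in $Y$ of degrees $k+1$ and $k$. Moreover,
\begin{equation}\label{eq:free}
  \eta=Y\psi(A)\varphi(A)x\qquad\text{for every }\psi\in\Pi_j .
\end{equation}
\end{lemma}

\begin{proof}
Let $Y_l$ be the $l$th row of $Y$. By \eqref{eq:iterate}, $\eta_l$ is a Schur complement, and so
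\begin{equation}\label{eq:quotient}
  \eta_l=\frac{1}{\det M_1}\,\det\begin{bmatrix}Y_lx&Y_lU_k\\ W_k^Hb&M_1\end{bmatrix}.
\end{equation}
All entries of these matrices are linear in $Y$, which proves the first claim. Identity \eqref{eq:free} follows from \eqref{eq:right}.
\end{proof}

The second lemma is an instance of the classical principle that the sensitivity of a Galerkin output is a product of the primal and adjoint errors.

\begin{lemma}\label{lem:grad}
The gradient of $\eta_l$ with respect to the row $Y_m$ is $\Psi_{lm}(A)\varphi(A)x$.
\end{lemma}

\begin{proof}
By \eqref{eq:right} and $\Psi_0=I$ we have $\eta=\sum_{i=0}^j\Psi_iYA^i\varphi(A)x$. Denoting by a dot the derivative in a direction $\dot Y$, we obtain
\[
  \dot\eta=\sum_{i=0}^j\Psi_i\dot YA^i\varphi(A)x+\sum_{i=1}^j\dot\Psi_iYA^i\varphi(A)x+\sum_{i=0}^j\Psi_iYA^i\dot\varphi(A)x .
\]
The second sum vanishes by \eqref{eq:right}. The third vanishes by \eqref{eq:left}, since $\dot\varphi\in\pol_k$ and $\dot\varphi(0)=0$. The $l$th component of the first sum is $\sum_m\dot Y_m\Psi_{lm}(A)\varphi(A)x$.
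\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal Z$ be the span of $x,Ax,\dots,A^{k+j}x$. It does not depend on $S$, and its dimension is at most $2k+1$. Let $Z$ be a matrix over $\F$ whose columns are an orthonormal basis of $\mathcal Z$. Then $G=YZ$ is standard Gaussian and has $N\le s(2k+1)$ entries.

Every entry in \eqref{eq:quotient} is a row of $Y$ applied to a fixed vector of $\mathcal Z$. Hence $\eta$ is a function of $G$ alone. The vectors $\Psi_{lm}(A)\varphi(A)x$ lie in $\mathcal Z$, so Lemma~\ref{lem:grad} gives
\[
  \norm{\nabla_G\,\eta_l}^2=\sum_{m=1}^s\norm{\Psi_{lm}(A)\varphi(A)x}^2 .
\]
Define $K_l=\norm{G}_F\norm{\nabla_G\,\eta_l}/|\eta_l|$, with $K_l=0$ if $\eta_l$ is identically zero. Put
\[
  K=s^{-1/2}\max_lK_l .
\]
By Lemma~\ref{lem:eta}, we may apply Lemma~\ref{lem:log} to each nonzero $\eta_l$ with $d=2k+1$. If $\F=\C$ we get $\E K\le s^{1/2}d\sqrt{\pi N}\le C_k$, and Markov's inequality gives the tail bound. If $\F=\R$, a union bound gives
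\[
  \Pr(K>\tau)\le\frac{12\,s^{1/2}d^2\sqrt N}{\tau}\le\frac{C_k}{\tau}.
\]

For every $\psi\in\Pi_j$ the vector $\psi(A)\varphi(A)x$ lies in $\mathcal Z$. Hence \eqref{eq:free} implies $\norm{\eta}\le\norm{G}_F\norm{\psi(A)\varphi(A)x}$, and therefore
\[
  \frac1s\sum_{l,m}\norm{\Psi_{lm}(A)\varphi(A)x}^2
  =\frac{1}{s\norm{G}_F^2}\sum_lK_l^2|\eta_l|^2
  \le K^2\norm{\psi(A)\varphi(A)x}^2 .
\]
This proves (i).

For (ii) we pass from the norm of $\Psi$ to its determinant. The inequality between the arithmetic and geometric means of the squared singular values, together with \eqref{eq:det}, gives
\[
  \frac1s\norm{\Psi(z)}_F^2\ge|\det\Psi(z)|^{2/s}=|\varphi(z)|^{2/s}\qquad\text{for all }z\in\C .
\]
Let $\mu$ be the measure of Definition~\ref{def:normal}, let $\psi$ attain $\varepsilon_j(E)$, and put $\beta=K\kappa\,\varepsilon_j(E)$. The polynomials $\Psi_{lm}\varphi$ and $\psi\varphi$ belong to $\pol_{k+j}$. By (i),
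\begin{equation}\label{eq:reverse}
  \int|\varphi|^{2+2/s}d\mu
  \le\frac{\kappa^2}{s}\sum_{l,m}\norm{\Psi_{lm}(A)\varphi(A)x}^2
  \le\kappa^2K^2\int|\psi\varphi|^2d\mu
  \le\beta^2\int|\varphi|^2d\mu .
\end{equation}
By Jensen's inequality, the left-hand side is at least $\mu(E)^{-1/s}\big(\int|\varphi|^2d\mu\big)^{1+1/s}$. It follows that
\[
  \norm{\varphi(A)x}^2\le\int|\varphi|^2d\mu\le\beta^{2s}\mu(E)\le\beta^{2s}\kappa^2\norm{x}^2 ,
\]
which is \eqref{eq:bicg}. For $s=1$, inserting this bound in \eqref{eq:reverse} gives $\int|\varphi|^4d\mu\le\beta^4\kappa^2\norm{x}^2$, and \eqref{eq:cgs} follows.
\end{proof}

\subsection{Convergence rates}

We now specialize to diagonalizable matrices. Taking expectations in \eqref{eq:bicg} with $s=1$ gives \eqref{eq:intro}. In terms of probabilities, the result reads as follows.

\begin{corollary}\label{cor:rates}
Let $A$ be diagonalizable, and put $\kappa=\cond(V)$ and $\varepsilon_k=\varepsilon_k(\Lambda(A))$. Let $s=1$ and $k<\nu$. With probability at least $1-\delta$,
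\[
  \frac{\norm{x-x_k}}{\norm{x}}\le\frac{C_k}{\delta}\,\kappa^2\varepsilon_k,\qquad
  \frac{\norm{x-x_k^{\rm CGS}}}{\norm{x}}\le\frac{C_k^2}{\delta^2}\,\kappa^3\varepsilon_k^2,
\]
and the QMR iterate satisfies
\[
  \frac{\norm{b-Ax_k^{\rm QMR}}}{\norm{b}}\le\sqrt{k+1}\,\cond(A)\,\frac{C_k}{\delta}\,\kappa^2\varepsilon_k .
\]
\end{corollary}

\begin{proof}
The first two bounds are \eqref{eq:bicg} and \eqref{eq:cgs}. QMR minimizes the norm of the coordinate vector of the residual in the basis of the $k+1$ normalized Lanczos vectors \cite{FN91}. This basis has norm at most $\sqrt{k+1}$, and the BiCG residual is a multiple of its last vector. Hence $\norm{b-Ax_k^{\rm QMR}}\le\sqrt{k+1}\,\norm{b-Ax_k}$. Finally, the relative residual of $x_k$ is at most $\cond(A)$ times its relative error.
\end{proof}

\begin{remark}
If $A$ is normal, then $\max_{\norm{x}=1}\min_{\psi\in\Pi_k}\norm{\psi(A)x}=\varepsilon_k$ by \cite{GG94}. No method that selects its iterate from the $k$th Krylov space can therefore improve the worst-case bound for BiCG by more than the factor $C_k/\delta$.
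\end{remark}

Suppose that $\varepsilon_j(\Lambda(A))\le c\,\theta^j$ for all $j$, with $\theta<1$. The bound for CGS then contracts by $\theta$ for each product with $A$, exactly as the bound for GMRES does. CGS achieves this with a fixed number of vectors, without $A^H$, and without information on the spectrum. For several shadow vectors we have the following statement.

\begin{corollary}
Let $A$ be diagonalizable with $\kappa=\cond(V)$, and let $\varepsilon_j(\Lambda(A))\le c\,\theta^j$. Let $k=sj\le\nu$. With probability at least $1-\delta$,
\[
  \frac{\norm{x-x_k}}{\norm{x}}\le\kappa\Big(\frac{c\,\kappa\,C_k}{\delta}\Big)^s\theta^k .
\]
On the same event, if IDR($s$) with minimizing parameters $\omega_l$ completes $j$ cycles without breakdown, its relative error is at most
\[
  \kappa\Big(\frac{c\,\kappa\,C_k}{\delta}\Big)^s\big((1+\cond(A))\,\theta^s\big)^j .
\]
This bound decays geometrically in $j$ whenever $\theta^s<1/(1+\cond(A))$.
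\end{corollary}

\begin{proof}
The first bound is \eqref{eq:bicg}. The minimizing parameter satisfies $|\omega_l|\le\norm{v_l}/\norm{Av_l}\le\norm{A^{-1}}$. Hence $\norm{\omega(A)}\le(1+\cond(A))^j$, which gives the second bound.
\end{proof}

\section{Arbitrary matrices}\label{sec:general}

In this section $s=1$, $\F=\C$ and $k<\nu$, and no normality condition is imposed. Unlike those of an orthogonal projection, the Ritz values of the Lanczos process are not confined to the field of values. We first show that, with a Gaussian shadow vector, few of them lie far from a region outside which the resolvent is moderate. Counting such zeros through a diagonal entry of the resolvent is a known technique for bounded complex Jacobi matrices \cite{Be01}. Here Lemma~\ref{lem:log} takes the place of the boundedness assumption.

\begin{theorem}\label{thm:ritz}
Let $\Omega$ be a compact set bounded by a Jordan curve, with $\Lambda(A)$ in its interior, and let $R=\max_{z\in\partial\Omega}\norm{(zI-A)^{-1}}$. Let $g_\Omega$ be the Green function of the exterior of $\Omega$ with pole at infinity, extended by zero on $\Omega$. Then the Ritz values $\theta_1,\dots,\theta_k$ satisfy
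\[
  \E\sum_{i=1}^kg_\Omega(\theta_i)\le\log\big(C_k\capa(\Omega)\,R\big),
\]
where $\capa$ is the logarithmic capacity. In particular, the expected number of Ritz values with $g_\Omega(\theta_i)\ge\tau$ is at most $\tau^{-1}\log(C_k\capa(\Omega)R)$.
\end{theorem}

\begin{proof}
Recall that $Yp(A)\pi_k(A)b=0$ for all $p\in\pol_{k-1}$. The number $h=Y\pi_k(A)^2b=YA^k\pi_k(A)b$ is the quotient of the determinants of the matrices $M_0$ of orders $k+1$ and $k$. By Lemma~\ref{lem:regular}, it is almost surely nonzero. Since $\dot\pi_k\in\pol_{k-1}$, differentiating as in Lemma~\ref{lem:grad} gives $\nabla h=\pi_k(A)^2b$. By Lemma~\ref{lem:log}, the variable $L=\norm{\pi_k(A)^2b}/|h|$ satisfies $\E L\le\sqrt\pi(2k+1)$.

Consider the function
\[
  f(z)=\frac1h\,Y(zI-A)^{-1}\pi_k(A)^2b=\frac{\pi_k(z)}{h}\,Y(zI-A)^{-1}\pi_k(A)b .
\]
The two expressions agree because $(\pi_k(\lambda)-\pi_k(z))/(z-\lambda)$ has degree less than $k$ in $\lambda$. The first shows that $zf(z)\to1$ as $z\to\infty$. The second shows that $f$ vanishes at each Ritz value outside $\Omega$, with at least its multiplicity.

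Let $\zeta$ map $\{|w|>1\}$ conformally onto the exterior of $\Omega$, with $\zeta(\infty)=\infty$. The function $wf(\zeta(w))$ is holomorphic there, is continuous up to the unit circle, and has modulus $1/\capa(\Omega)$ at infinity. Jensen's formula yields
\[
  \sum_ig_\Omega(\theta_i)\le\log\capa(\Omega)+\frac1{2\pi}\int_0^{2\pi}\log|f(\zeta(e^{it}))|\,dt .
\]
For fixed $z\in\partial\Omega$, the vector $(zI-A)^{-1}\pi_k(A)^2b$ lies in the deterministic space $(zI-A)^{-1}\pol_{2k}(A)b$. If $P_z$ is the orthogonal projector onto this space, then $|f(z)|\le RL\norm{P_zS}$ and $\E\norm{P_zS}^2\le2k+1$. By concavity of the logarithm, $\E\log|f(z)|\le\log(C_kR)$. Integrating over $t$ gives the claim.
\end{proof}

Together with Theorem~\ref{thm:main}(i), this gives an error bound for CGS that holds for all matrices.

\begin{corollary}\label{cor:general}
Let $\norm{A-aI}\le\rho$ for some $a\in\C$ and $\rho>0$. Then
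\[
  \exp\Big(\E\log\frac{\norm{x-x_k^{\rm CGS}}}{\norm{x}}\Big)
  \le e\,(k+1)\,C_k^2\,\big(2\rho\norm{A^{-1}}\big)^k\min_{\psi\in\Pi_k}\norm{\psi(A)} .
\]
\end{corollary}

\begin{proof}
By \eqref{eq:main}, the relative error is at most $K\norm{\psi(A)}\norm{\pi_k(A)}/|\pi_k(0)|$ for every $\psi\in\Pi_k$. We have $\E\log K\le\log C_k$.

Let $\Omega$ be the disc with center $a$ and radius $\rho'=(1+1/k)\rho$, so that $\capa(\Omega)R\le k+1$. Since $\norm{A-\theta_iI}\le2\rho'e^{g_\Omega(\theta_i)}$, Theorem~\ref{thm:ritz} gives
\[
  \E\log\norm{\pi_k(A)}\le\log\big(e\,(k+1)\,C_k\,(2\rho)^k\big).
\]

It remains to bound $|\pi_k(0)|$ from below. Regard $\det M_0$ as a polynomial $D(Y)$, homogeneous of degree $k$. Then $|\pi_k(0)|=|D(YA)|/|D(Y)|$. Put $\sigma=1/\norm{A^{-1}}$. Since $A^HA-\sigma^2I$ is positive semidefinite, $YA$ has the same law as $\sigma Y+Y'$, where $Y'$ is an independent circularly symmetric Gaussian row. The function $w\mapsto\log|D(\sigma Y+wY')|$ is subharmonic. Averaging over $|w|=1$ shows that $\E\log|D(YA)|\ge\E\log|D(\sigma Y)|$, and both sides are finite. Hence $\E\log|\pi_k(0)|\ge k\log\sigma$.
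\end{proof}

For example, if $\norm{I-A}\le\rho<1/2$, the bound decays with rate $2\rho^2/(1-\rho)<1$, whatever the eigenvectors are. It decays superlinearly whenever $\min_{\psi\in\Pi_k}\norm{\psi(A)}$ does, as is typical of discretized compact perturbations of the identity \cite{Ne93}.

\begin{remark}
After a small random perturbation, every matrix satisfies a pseudospectral version of \eqref{eq:bicg}. Let $\norm{A}\le1$ and $0<\gamma<1$, and let $\widetilde A=A+\gamma n^{-1/2}G$ with $G$ standard complex Gaussian. It is proved in \cite{BKMS21} that, for every open set $B$, the squared condition numbers of the eigenvalues of $\widetilde A$ in $B$ have expected sum at most $n^2\operatorname{area}(B)/(\pi\gamma^2)$. Moreover, $\norm{G}\le4\sqrt n$ except with probability $2e^{-n}$. Take for $B$ the disc of radius $6$. With probability at least $1-\delta-2e^{-n}$, the matrix of unit eigenvectors of $\widetilde A$ then has condition number at most $6n^{3/2}/(\gamma\sqrt\delta)$. On the same event, $\Lambda(\widetilde A)$ lies in the closed $4\gamma$-pseudospectrum $E$ of $A$. Consequently, BiCG applied to $\widetilde A$ has relative error at most $36\,Kn^3\varepsilon_k(E)/(\gamma^2\delta)$.
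\end{remark}

\section{Examples}\label{sec:examples}

The first example, of a well-known type \cite{Jo92}, shows that the usual choice $S=b$ cannot replace the random one. Let $C$ be the cyclic shift of order $n$, let $0<\rho<1$, and take $A=I-\rho C$ and $b=e_1$. The matrix $A$ is normal, and $\varepsilon_k(\Lambda(A))\le\rho^k$. For $S=b$, in the bases $C^le_1$ and $(C^H)^ie_1$, the matrix $M_1$ has entries $e_1^TC^{i+l}(I-\rho C)e_1$. If $2\le k\le n/2$, only the entry with $i=l=0$ is nonzero. Thus $M_1$ is singular and BiCG breaks down. With a complex Gaussian shadow vector, \eqref{eq:intro} gives instead
\[
  \E\,\norm{x-x_k}\le\sqrt\pi\,(2k+1)^{3/2}\rho^k\,\norm{x}.
\]

The second example is far from normal. Let $A$ be a nonsingular tridiagonal Toeplitz matrix, as arises from convection-diffusion in one dimension:
\[
  Ae_l=\alpha e_l+\beta e_{l+1}+\gamma e_{l-1},\qquad e_0=e_{n+1}=0,\qquad q=\gamma/\beta,\quad|q|<1 .
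\]
Its eigenvector matrix is exponentially ill-conditioned in $n$, and for $q=0$ it is not diagonalizable. Put $\zeta(w)=\alpha+\beta w+\gamma/w$ and $f_l(w)=w^{l-1}-q^lw^{-l-1}$. Then $f_0=0$ and
\[
  \zeta f_l=\alpha f_l+\beta f_{l+1}+\gamma f_{l-1} .
\]
The functions $f_1,f_2,\dots$ are orthogonal for the normalized arc length on the unit circle, and their squared norms lie in $[1,2]$.

Suppose that the last $2k$ entries of $x$ vanish, and let $y=p(A)x$ with $p\in\pol_{2k}$. The recurrence gives $\sum_ly_lf_l=p(\zeta)\sum_lx_lf_l$, and hence
\[
  \norm{p(A)x}^2\le\frac1{2\pi}\int_{|w|=1}|p(\zeta(w))|^2\,\Big|\sum_lx_lf_l(w)\Big|^2|dw|\le2\norm{p(A)x}^2 .
\]
So $(A,x)$ is $\sqrt2$-normal up to degree $2k$ on the ellipse $E=\zeta(\{|w|=1\})$. For $s=1$ and $k\le\nu$, Theorem~\ref{thm:main} gives $\norm{x-x_k}\le2K\varepsilon_k(E)\norm{x}$. If the origin lies outside the ellipse, this bound decays geometrically, with constants independent of $n$.

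\section{Conclusions}

We have shown that Gaussian shadow vectors give Lanczos-type solvers an a priori convergence theory. For diagonalizable matrices, BiCG and QMR satisfy the spectral bound of GMRES, and CGS satisfies its square, up to factors polynomial in the step number and in the relevant condition numbers. For every nonsingular matrix, CGS is nearly optimal among product methods. With several shadow vectors, the link between the two sides of the projection is the determinant of the block characteristic polynomial, the quantity used as a surrogate in \cite{CR23}.

Three questions remain open. We do not know whether BiCG satisfies the field-of-values bounds of GMRES for all unperturbed matrices, and Corollary~\ref{cor:general} is weaker than those bounds. Our prefactor grows with $s$, so it does not explain the observed benefit of additional shadow vectors. Finally, the analysis does not cover finite precision, where the large intermediate residuals of CGS are known to limit the attainable accuracy.

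\end{document}
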